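# Electrodynamics of Arbitrarily Moving Media with Toroid Polarization and the Least Radiation of Their Elements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exact field equations and a two-potential formalism are obtained for a medium in arbitrary relativistic motion with multipole and toroid polarizations of any finite order. Two optimal lower bounds on the radiation of an element of the medium are proved. The first determines all accelerated elements that do not radiate. The second extends the Larmor formula: a uniformly accelerated charge carrying multipoles up to rank $N$, bounded together with their derivatives, emits a mean power of at least $q^2a^2/(1+\frac12+\dots+\frac1{2N+2})$, and this value is attained.

## 1. Introduction

Whether a source can be accelerated without radiating is one of the oldest questions of electromagnetism. It took a new form with the anapole of Zel'dovich [1] and the toroid moments [2], because the radiation of a toroid dipole can cancel that of an electric one [3]. Dubovik and Saha [4] (see also [5]) introduced toroid polarizations into the Maxwell equations through the bound sources

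$$\rho_b=-\mathrm{div}\,\mathbf P,\qquad \mathbf j_b=\partial_t(\mathbf P+\mathrm{curl}\,\mathbf T^e)+\mathrm{curl}\,(\mathbf M+\mathrm{curl}\,\mathbf T^m).\tag{1.1}$$

They solved the equations with two potentials and passed to a moving medium by a Lorentz transformation. Their theory is thus confined to dipole polarizations and constant velocity.

Covariant multipole currents were studied by Dixon [6], de Groot and Suttorp [7], and Gratus and Banaszek [8]. About an inertial origin, the reduction to trace-free moments by means of the field equations is standard [9,10], and the nonradiating sources are known [11,12]. Fields and energy losses of accelerated multipoles were computed by Ellis [13], Bičák and Muschall [14], Gerlach [15] and Kazinski [16]. Heras [17] treated a moving toroid dipole.

Closest to the present work is that of Savinov [18]. He found that the dipole anapole radiates under uniform acceleration, and inferred that all nonradiating configurations do so. Recently Chen, Li, Wang and Zhu [19] gave a laboratory-frame multipole decomposition of moving sources and showed how the cancellation survives in uniform motion.

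These works compute the radiation of given moving moments. Here we ask how small it can be made when the moments and their time dependence are free. Our main results are the optimal inequalities (4.3) and (4.9), which hold on every timelike worldline, and the resulting classification of accelerated nonradiating elements. To our knowledge they are new.

In Sec. 2 we derive the equations of the medium, carrying the reduction of [9,10] over to accelerated worldlines with all contact terms retained. In Sec. 3 we introduce two potentials and find the radiation field. In Sec. 4 we prove the inequalities. Throughout, the motion is prescribed and the surrounding space is empty.

## 2. Toroid moments in the equations of an arbitrarily moving medium

We use Gaussian units with $c=1$ and signature $(-+++)$, so that $\partial^\nu F_{\mu\nu}=4\pi J_\mu$. Let $z(\tau)$ be a smooth timelike worldline with proper time $\tau$, velocity $u$ and a nonrotating spatial triad $e_i$:

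$$\dot u=a_ie_i,\qquad \dot e_i=a_iu .$$

Bold letters denote components in this triad, and $a=|\mathbf a|$. We put $\nabla_i=e_i\cdot\partial$, $\partial_t=u\cdot\partial$ and $\phi=-u\cdot A$. These derivatives are taken with the frame frozen at the instant $\tau$ and are evaluated at $z(\tau)$.

By an *element* of the medium we mean a conserved current of finite order concentrated on the worldline. Its interaction with a test potential is a gauge-invariant functional

$$S[A]=\int d\tau\,\big[\mathbf j(\tau,\nabla)\cdot\mathbf A-\rho(\tau,\nabla)\,\phi\big],\tag{2.1}$$

where $\rho$ and $\mathbf j$ are polynomials in $\nabla$ of bounded degree with smooth coefficients. This includes charge, magnetic and toroid moments and their mean-square radii.

No generality is lost by omitting $\partial_t$. Since $u\cdot\partial=d/d\tau$ on the worldline, integration by parts turns a term containing $\partial_t$ into terms with fewer derivatives of $A$. The polynomials in (2.1) are unique, because the spatial derivatives of $A$ along the worldline can be prescribed freely. If their highest degree is $l$, we call $l$ the *order* and their homogeneous parts $\rho_l(\boldsymbol\xi)$, $\mathbf j_l(\boldsymbol\xi)$ the *symbol*. Inserting a pure gauge potential into (2.1), we find from the terms of order $l+1$ that

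$$\boldsymbol\xi\cdot\mathbf j_l=0.\tag{2.2}$$

We need two facts about a homogeneous vector polynomial $\mathbf W(\boldsymbol\xi)$ of degree $d$. First, if $\boldsymbol\xi\cdot\mathbf W=0$, then $\mathbf W=-\boldsymbol\xi\times\mathrm{curl}\,\mathbf W/(d+1)$. Second, in general we can write $\boldsymbol\xi\cdot\mathbf W=(d+1)h+\xi^2b$ uniquely with $h$ harmonic. Applying the first fact to $\mathbf W-\boldsymbol\partial h-\boldsymbol\xi b$, where $\boldsymbol\partial$ is the gradient in $\boldsymbol\xi$, gives

$$\mathbf W=\boldsymbol\partial h+\boldsymbol\xi\,b+\boldsymbol\xi\times\mathbf v,\qquad \deg\mathbf v=d-1.\tag{2.3}$$

By (2.2) and these two facts, the symbol of an element of order $l\ge1$ has the form

$$\rho_l=h'+\xi^2\sigma,\qquad \mathbf j_l=\boldsymbol\xi\times\boldsymbol\partial h+\boldsymbol\xi\times(\boldsymbol\xi\times\mathbf v),\tag{2.4}$$

with $h'$ and $h$ harmonic of degree $l$. These two polynomials give the symbols of an electric and a magnetic multipole with symmetric trace-free tensors of rank $l$. The other two terms give the symbol of

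$$\sigma(\nabla)\,\mathrm{div}\,\mathbf E+\mathbf v(\nabla)\cdot(\mathrm{curl}\,\mathbf B-\partial_t\mathbf E).$$

Subtracting these gauge-invariant interactions leaves an element of lower order, and we repeat the step. At order zero, (2.2) gives $\mathbf j=0$, and gauge invariance makes $\rho$ a constant $q$. Thus *every element can be written as*

$$S[A]=\int d\tau\Big[q\,u\cdot A+\sum_{l=1}^{N}\frac1{l!}\big(Q_{i_1\dots i_l}\nabla_{i_1}\!\cdots\nabla_{i_{l-1}}E_{i_l}+M_{i_1\dots i_l}\nabla_{i_1}\!\cdots\nabla_{i_{l-1}}B_{i_l}\big)\Big]+\int d^4x\;\Theta^\mu\partial^\nu F_{\mu\nu}.\tag{2.5}$$

Here $\Theta^\mu$ is a distribution of the type (2.1), not necessarily conserved, which we call the *toroid potential*. The trace-free tensors $Q_l(\tau)$ and $M_l(\tau)$ are the *reduced moments*. An element of the form (2.5) is said to have *rank at most $N$*, whatever the order of $\Theta$.

*The charge and the reduced moments are unique, and $\Theta$ is unique up to a gradient.* To see this, suppose that (2.5) vanishes identically, and let $\Theta$ have the symbol $(-\sigma,\mathbf v)$. If $\xi^2\sigma=0$ and $\boldsymbol\xi\times(\boldsymbol\xi\times\mathbf v)=0$, then $\sigma=0$ and $\mathbf v=\boldsymbol\xi b$, so subtracting a gradient lowers the order of $\Theta$. We may therefore assume that either $\Theta=0$ or these two expressions are not both zero.

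Now no cancellation is possible in (2.4). The equation $h'+\xi^2\sigma=0$ forces $h'=0$. The equation $\mathbf j_l=0$ gives $\boldsymbol\partial h+\boldsymbol\xi\times\mathbf v=\boldsymbol\xi b$, hence $lh=\xi^2b$ and $h=0$. Descending from the highest order, we conclude that $\Theta$, the reduced moments and $q$ all vanish.

For the elements underlying (1.1), the interaction in the rest frame is

$$q\,u\cdot A+\mathbf p\cdot\mathbf E+\mathbf m\cdot\mathbf B+\mathbf t^e\cdot\mathrm{curl}\,\mathbf E+\mathbf t^m\cdot\mathrm{curl}\,\mathbf B .\tag{2.6}$$

Differentiating the comoving components of $F$ gives

$$\frac{d\mathbf E}{d\tau}=\partial_t\mathbf E+\mathbf a\times\mathbf B,\qquad \frac{d\mathbf B}{d\tau}=\partial_t\mathbf B-\mathbf a\times\mathbf E .$$

In (2.6) we use $\mathrm{curl}\,\mathbf E=-\partial_t\mathbf B$, add and subtract $\mathbf t^m\cdot\partial_t\mathbf E$, and integrate by parts. The result is (2.5) with $N=1$, with $\Theta^\mu=\int t^m_ie_i^\mu\,\delta^4(x-z)\,d\tau$, and with the reduced dipoles

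$$\mathbf p_*=\mathbf p-\dot{\mathbf t}^m+\mathbf a\times\mathbf t^e,\qquad \mathbf m_*=\mathbf m+\dot{\mathbf t}^e+\mathbf a\times\mathbf t^m.\tag{2.7}$$

Let the elements now fill a region, with a smooth velocity field $u(x)$ and a proper number density $n_0$ obeying $\partial_\mu(n_0u^\mu)=0$. Summation over the elements replaces $\int d\tau$ by $\int n_0\,d^4x$. Adding the field Lagrangian $-F_{\mu\nu}F^{\mu\nu}/16\pi$ and varying $A$, we obtain the equations of the medium:

$$\partial_\nu\big[F^{\mu\nu}-4\pi\Pi^{\mu\nu}-4\pi(\partial^\mu\Theta^\nu-\partial^\nu\Theta^\mu)\big]=4\pi j^\mu,\qquad \partial_{[\lambda}F_{\mu\nu]}=0.\tag{2.8}$$

Here $j^\mu$ is $n_0qu^\mu$ plus any free current, $\Theta$ is summed over the elements, and

$$\Pi^{\mu\nu}=\sum_{l=1}^N\frac{(-1)^{l-1}}{l!}\,\partial_{\alpha_1}\!\cdots\partial_{\alpha_{l-1}}\Big\{n_0\,e^{\alpha_1}_{i_1}\!\cdots e^{\alpha_{l-1}}_{i_{l-1}}\big[Q_{i_1\dots i_l}(e^\mu_{i_l}u^\nu-e^\nu_{i_l}u^\mu)+M_{i_1\dots i_l}\epsilon_{i_ljk}e_j^\mu e_k^\nu\big]\Big\}.\tag{2.9}$$

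The flow may accelerate, rotate, expand and shear. For a medium of elements (2.6) at rest, (2.7)–(2.9) reproduce (1.1).

Note that these equations replace the transformation law of [4], in which $(\mathbf P,\mathbf M)$ and $(\mathbf T^e,\mathbf T^m)$ transform as two separate pairs. That law is incompatible with (1.1). A medium with only a static $\mathbf T'^m$ in its rest frame has the bound charge density $\gamma\,\mathbf v\cdot\mathrm{curl}'\mathrm{curl}'\,\mathbf T'^m$ when it moves with velocity $\mathbf v$. The law of [4] gives $\mathbf P=0$, and hence no bound charge.

## 3. Two-potential formalism and the radiation field

The system (2.8) is solved by

$$A^\mu=\mathcal A^\mu+4\pi\Theta^\mu,\qquad \Box\mathcal A^\mu=-4\pi(j^\mu+\partial_\nu\Pi^{\mu\nu}),\qquad \partial_\mu\mathcal A^\mu=0.\tag{3.1}$$

In contrast with the pair used in [4], only one of these potentials propagates. The other is known locally and vanishes outside the matter.

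We now find the retarded far field of one element. In a fixed inertial frame, let $k$ be the null vector with $k^0=1$ pointing to the observer. Let $\epsilon$ be a transverse polarization vector, and put $w=t-r$. The $1/r$ part of the retarded integral is

$$r\,\epsilon\cdot A=S\big[\epsilon\,\delta(w+k\cdot x)\big].\tag{3.2}$$

The argument of $S$ is a free wave, so $\Theta$ drops out. Only the instant $\tau$ with $-k\cdot z(\tau)=w$ contributes.

Write $k=\kappa(u+n_ie_i)$ with $|\mathbf n|=1$. Let $\boldsymbol\varepsilon$ be the comoving components of $\epsilon+(\epsilon\cdot u)k/\kappa$, a vector orthogonal to $u$ and $k$. The constancy of $k$ and $\epsilon$ gives

$$\dot\kappa=-\kappa\,\mathbf a\cdot\mathbf n,\qquad \dot{\mathbf n}=-\mathbf a_\perp,\qquad \dot{\boldsymbol\varepsilon}=(\mathbf a\cdot\boldsymbol\varepsilon)\,\mathbf n,\qquad \frac{d}{d\tau}\frac{\epsilon\cdot u}{\kappa}=\frac{\mathbf a\cdot\boldsymbol\varepsilon}{\kappa},\tag{3.3}$$

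where $\perp$ denotes the part orthogonal to $\mathbf n$. Thus $\boldsymbol\varepsilon$ is parallel transported on the unit sphere.

For the wave in (3.2) we have $\nabla=\kappa\mathbf n\,\partial_w$, $\mathbf E=\kappa\boldsymbol\varepsilon\,\partial_w\delta$ and $\mathbf B=\mathbf n\times\mathbf E$. The integration over $\tau$ gives a factor $1/\kappa$, after which $\partial_w=\kappa^{-1}d/d\tau$. Put $Q_l(\mathbf n)=Q_{i_1\dots i_l}n_{i_1}\cdots n_{i_l}$, and similarly for $M_l$. With $\nabla_S$ the gradient on the sphere, we get

$$r\,\epsilon\cdot A=q\,\frac{\epsilon\cdot u}{\kappa}+\sum_{l=1}^N\partial_w^{\,l}\big(\kappa^{l-1}\boldsymbol\varepsilon\cdot\mathbf V_l\big),\qquad \mathbf V_l=\frac{\nabla_SQ_l-\mathbf n\times\nabla_SM_l}{l\cdot l!}.$$

By (3.3), every tangent field $\mathbf V(\tau,\mathbf n)$ satisfies $\partial_w(\kappa^s\boldsymbol\varepsilon\cdot\mathbf V)=\kappa^{s-1}\boldsymbol\varepsilon\cdot\mathcal D_s\mathbf V$, where

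$$\mathcal D_s\mathbf V=\partial_\tau\mathbf V-s(\mathbf a\cdot\mathbf n)\mathbf V-\nabla_{\mathbf a_\perp}\mathbf V.\tag{3.4}$$

The last term is the covariant derivative on the sphere, so $\mathcal D_s$ commutes with the rotation $\mathbf n\times$. The component $-\partial_w(\epsilon\cdot A)$ of the radiated electric field equals $\boldsymbol\varepsilon\cdot\boldsymbol{\mathcal E}/(r\kappa^2)$, with

$$\boldsymbol{\mathcal E}(\tau,\mathbf n)=-q\,\mathbf a_\perp-\sum_{l=1}^N\mathcal D_{-1}\mathcal D_0\cdots\mathcal D_{l-1}\mathbf V_l.\tag{3.5}$$

In the rest frame of the instant of emission $\kappa=1$, so $\boldsymbol{\mathcal E}$ is the radiation pattern in that frame.

Write $\boldsymbol{\mathcal E}=\nabla_Sf+\mathbf n\times\nabla_Sg$. Let $f_L$, or $[f]_L$, denote the spherical harmonic component of degree $L$, and let $\|\cdot\|^2$ denote the mean square over the sphere. The invariant power, that is, the rest-frame energy emitted per unit proper time, is

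$$I(\tau)=\frac1{4\pi}\oint|\boldsymbol{\mathcal E}|^2d\Omega=\sum_{L\ge1}L(L+1)\big(\|f_L\|^2+\|g_L\|^2\big).\tag{3.6}$$

For $N=0$ this is the Larmor value $\frac23q^2a^2$.

If $\mathbf V=\mathbf W_\perp$ for a vector polynomial $\mathbf W(\mathbf n)$, then (3.3) shows that $\mathcal D_s$ acts as

$$\mathbf W\ \longmapsto\ \partial_\tau\mathbf W-(\mathbf a\cdot\boldsymbol\partial)\mathbf W+(\mathbf a\cdot\mathbf n)(\mathbf n\cdot\boldsymbol\partial-s)\mathbf W+(\mathbf n\cdot\mathbf W)\,\mathbf a,\tag{3.7}$$

where $\boldsymbol\partial$ is now the gradient in $\mathbf n$. For an electric dipole, two steps give

$$\boldsymbol{\mathcal E}=-\Big\{\ddot{\mathbf p}+(\mathbf a\cdot\mathbf n)\dot{\mathbf p}+(\mathbf n\cdot\mathbf p)\dot{\mathbf a}+\big[2\,\mathbf n\cdot\dot{\mathbf p}+3(\mathbf a\cdot\mathbf n)(\mathbf n\cdot\mathbf p)-\mathbf a\cdot\mathbf p\big]\mathbf a\Big\}_\perp ,$$

which for $\dot{\mathbf a}=0$ agrees with [18].

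## 4. Least radiation of an accelerated element

### A. The bound set by the highest moments

Let $\mathbf W$ have degree at most $d$. By (2.3) and induction on $d$, the field $\mathbf W_\perp$ contains only harmonics of degree $L\le d+1$. Its part of degree $d+1$ is the pure gradient

$$\nabla_S\,[\mathbf n\cdot\mathbf W]_{d+1}/(d+1).$$

The map (3.7) raises the degree by at most one, and only its last two terms do so. They multiply the leading part of $\mathbf n\cdot\mathbf W$ by

$$(d-s+1)\,(\mathbf a\cdot\mathbf n).\tag{4.1}$$

The electric moment of rank $l$ starts from $\mathbf W=\boldsymbol\partial Q_l/(l\cdot l!)$, for which $d=s=l-1$ and $\mathbf n\cdot\mathbf W=Q_l/l!$. The $l+1$ operators in (3.5) give the factors $1,3,\dots,2l+1$ and end at $d=2l$. The magnetic moment gives the same field rotated by $-\mathbf n\times$. Hence an element of rank at most $N$ radiates only in the degrees $L\le2N+1$, and for $N\ge1$

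$$f_{2N+1}=-\frac{(2N-1)!!}{N!}\big[(\mathbf a\cdot\mathbf n)^{N+1}Q_N\big]_{2N+1},\qquad g_{2N+1}=\frac{(2N-1)!!}{N!}\big[(\mathbf a\cdot\mathbf n)^{N+1}M_N\big]_{2N+1}.\tag{4.2}$$

Neither the lower moments nor any time derivative of a moment enters (4.2), so they cannot cancel this part of the field.

Take the polar axis along $\mathbf a$ and use the standard relations

$$[\cos\theta\;Y_{L-1,m}]_L=\sqrt{\frac{L^2-m^2}{4L^2-1}}\;Y_{Lm},\qquad \|Q_N\|^2=\frac{N!}{(2N+1)!!}\,|Q_N|^2,$$

where $|Q_N|^2=Q_{i_1\dots i_N}Q_{i_1\dots i_N}$. Different values of $m$ are orthogonal, and among $|m|\le N$ the square root is smallest at $|m|=N$. Keeping only $L=2N+1$ in (3.6), we obtain the first main result.

*On any timelike worldline, an element of rank at most $N$, with $N\ge1$, satisfies at every instant*

$$\boxed{\,I\ \ge\ c_N\,a^{2N+2}\big(|Q_N|^2+|M_N|^2\big),\qquad c_N=\frac{2(N+1)\,(2N-1)!!}{N!}\prod_{L=N+1}^{2N+1}\frac{L^2-N^2}{4L^2-1}\,}\tag{4.3}$$

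The first values are $c_1=32/175$ and $c_2=4/77$.

*The constant $c_N$ is optimal for every $N$.* To show this, take $\mathbf a(\tau)$ along a fixed axis of the triad, with $a(\tau_0)\ne0$. Take a neutral element that has only moments of rank $N$ with $m=\pm N$, nonzero at $\tau_0$. The operators $\mathcal D_s$ commute with rotations about the axis. Hence $f$ and $g$ contain only $m=\pm N$, and so only the degrees $N\le L\le2N+1$.

Add to $Q_N$ a term $(\tau-\tau_0)^jR/j!$, where $1\le j\le N+1$ and $R$ is a constant tensor with $m=\pm N$. It contributes at $\tau_0$ only when at least $j$ of the $N+1$ operators act through $\partial_\tau$. It therefore leaves the degrees above $2N+1-j$ unchanged. In degree $2N+1-j$ it changes only $f$, by a multiple of $[\cos^{N+1-j}\theta\,R]_{2N+1-j}$. This multiple is nonzero, because all the factors $d-s+1$ in (4.1) are positive.

A suitable $R$ thus cancels $f_{2N+1-j}$, and a similar addition to $M_N$ cancels $g_{2N+1-j}$. Doing this for $j=1,\dots,N+1$ in turn leaves only (4.2), and (4.3) becomes an equality at $\tau_0$.

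Now apply (4.3) for $N,N-1,\dots,1$ in succession, and then the Larmor formula. This gives the classification.

*On an interval where $a\neq0$, an element does not radiate if and only if its charge and all its reduced moments vanish. Equivalently, its current there is $J_\mu=\partial^\nu(\partial_\mu\Theta_\nu-\partial_\nu\Theta_\mu)$ with $\Theta$ concentrated on the worldline.*

For the elements (2.6), the bound reads $I\ge\frac{32}{175}a^4(p_*^2+m_*^2)$. The conditions for the absence of radiation are

$$q=0,\qquad \mathbf p=\dot{\mathbf t}^m-\mathbf a\times\mathbf t^e,\qquad \mathbf m=-\dot{\mathbf t}^e-\mathbf a\times\mathbf t^m.\tag{4.4}$$

Note that the anapole of [18] has $\mathbf p=\dot{\mathbf t}^m$ and $\mathbf m=\mathbf t^e=0$. By (2.7) it radiates exactly as the magnetic dipole $\mathbf a\times\mathbf t^m$, and for uniform acceleration this reproduces the field found there. Adding the magnetic moment $-\mathbf a\times\mathbf t^m$ removes the radiation on every worldline. The inference of [18] therefore does not extend to sources whose moments respond to the acceleration.

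### B. The bound set by the charge

A charged element in accelerated motion cannot remain nonradiating, but its multipoles can weaken the Larmor radiation. To find by how much, define $\psi$ and $\tilde\psi$ by

$$\sum_{l=1}^N\mathcal D_0\cdots\mathcal D_{l-1}\mathbf V_l=\nabla_S\psi+\mathbf n\times\nabla_S\tilde\psi,$$

and put $\beta(\tau)=\frac12(\max_{\mathbf n}\psi-\min_{\mathbf n}\psi)$. The function $\psi$ is a polynomial in the acceleration, the reduced moments and their derivatives of order at most $N$. In particular, $\beta=0$ while the element moves inertially with constant reduced moments.

The covariant derivative of $\mathbf a_\perp$ on the sphere is $-(\mathbf a\cdot\mathbf n)$ times the identity. Hence (3.4) gives

$$\mathcal D_{-1}\nabla_S\psi=\nabla_S(\partial_\tau\psi-\mathbf a_\perp\cdot\nabla_S\psi).$$

By (3.5) and (3.3), up to a function of $\tau$ alone,

$$f=-q\,\mathbf a\cdot\mathbf n-\partial_\tau\psi+\mathbf a_\perp\cdot\nabla_S\psi=\frac{d}{d\tau}\big[q\ln\kappa-\psi(\tau,\mathbf n(\tau))\big],\tag{4.5}$$

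where the derivative is taken at fixed $k$. This is a finite-time form of the electromagnetic memory relation [20].

For $\tau_1<\tau_2$, define the change of rapidity $\chi\ge0$ by $\cosh\chi=-u(\tau_1)\cdot u(\tau_2)$. Let $k_\pm$ be the two null directions in a plane containing both velocities, labelled so that $\kappa_\pm(\tau_2)=e^{\mp\chi}\kappa_\pm(\tau_1)$. Then (4.5) gives

$$\int_{\tau_1}^{\tau_2}\big|f(\tau,\mathbf n_-)-f(\tau,\mathbf n_+)\big|\,d\tau\ \ge\ 2\big[\,|q|\chi-\beta(\tau_1)-\beta(\tau_2)\big].\tag{4.6}$$

On the other hand, $f$ has degree at most $\Lambda=2N+1$. The addition theorem, the Cauchy–Schwarz inequality and (3.6) yield

$$|f(\mathbf n_-)-f(\mathbf n_+)|^2\le 2K(\mathbf n_-\cdot\mathbf n_+)\,I,\qquad K(x)=\sum_{L=1}^{\Lambda}\frac{2L+1}{L(L+1)}\big[1-P_L(x)\big],\tag{4.7}$$

where $P_L$ are the Legendre polynomials. We claim that, for $|x|\le1$,

$$K(x)\le K(-1)=2H_{2N+2},\qquad H_{2N+2}=1+\frac12+\dots+\frac1{2N+2}.\tag{4.8}$$

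The value of $K(-1)$ follows from $\frac{2L+1}{L(L+1)}=\frac1L+\frac1{L+1}$, since only odd $L$ contribute. The inequality is clear for $\Lambda=1$, so let $\Lambda\ge3$. The identity $(2L+1)(1-x^2)P_L'=L(L+1)(P_{L-1}-P_{L+1})$ gives

$$-K'(x)=\frac{1+x-P_\Lambda-P_{\Lambda+1}}{1-x^2}.$$

For $L\ge2$, Laplace's integral $P_L=\pi^{-1}\int_0^\pi(x+i\sqrt{1-x^2}\cos\varphi)^Ld\varphi$ implies $|P_L|\le(1+x^2)/2$. Thus $K$ does not increase on $[0,1]$, and it remains to treat $[-1,0]$.

Put $G=2+P_\Lambda-P_{\Lambda+1}$, so that $0\le G\le4$ and $G(-1)=0$. The identity $(1+x)(P'_{\Lambda+1}-P'_\Lambda)=(\Lambda+1)(P_\Lambda+P_{\Lambda+1})$ shows that $-K'=[1+G'/(\Lambda+1)]/(1-x)$. Integration by parts then gives

$$K(-1)-K(x)=\frac{G(x)}{(\Lambda+1)(1-x)}+\int_{-1}^x\Big[1-\frac{G(y)}{(\Lambda+1)(1-y)}\Big]\frac{dy}{1-y}.$$

For $x\le0$ both terms are nonnegative, because $(\Lambda+1)(1-y)\ge4$. This proves (4.8). Combining (4.6)–(4.8), we obtain the second main result.

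*On any timelike worldline, an element of charge $q$ and rank at most $N$ satisfies*

$$\boxed{\,\int_{\tau_1}^{\tau_2}\sqrt{I}\;d\tau\ \ge\ \frac{|q|\,\chi-\beta(\tau_1)-\beta(\tau_2)}{\sqrt{H_{2N+2}}}\,}\tag{4.9}$$

Suppose that the element begins and ends in inertial motion with constant moments. Then the $\beta$ terms are absent, whatever happens in between, and the Cauchy–Schwarz inequality gives

$$\int_{\tau_1}^{\tau_2} I\,d\tau\ \ge\ \frac{q^2\chi^2}{H_{2N+2}\,(\tau_2-\tau_1)}.$$

For uniform acceleration, $\chi=a(\tau_2-\tau_1)$. If the reduced moments and their first $N$ derivatives are bounded, so is $\beta$, and therefore

$$\liminf_{T\to\infty}\frac1T\int_0^TI\,d\tau\ \ge\ \frac{q^2a^2}{H_{2N+2}}.\tag{4.10}$$

*The bound (4.10) is attained for every $N$.* Take a constant $\mathbf a\ne0$, $M_l=0$, and constant moments $Q_l(\mathbf n)\propto P_l(x)$, where $x=\cos\theta$. By symmetry $g=0$, and (4.5) becomes

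$$f=-qax+a(1-x^2)\,\frac{d\psi}{dx}.$$

In this stationary case each step (3.7) reverses the parity of $\mathbf W$, so $\psi$ is even. The moment $Q_l$ therefore adds to $f$ an odd polynomial that vanishes at $x=\pm1$. By (4.2), its degree is exactly $2l+1$. These $N$ polynomials span all odd polynomials of degree at most $2N+1$ that vanish at $\pm1$.

Consequently $f$ can be any odd polynomial of degree at most $2N+1$ with $f(1)=-qa$. We choose

$$f=-\frac{qa}{H_{2N+2}}\sum_{L=1,3,\dots,2N+1}\frac{2L+1}{L(L+1)}\,P_L(x).$$

Since $\|P_L\|^2=1/(2L+1)$, formula (3.6) gives $I=q^2a^2/H_{2N+2}$ at every instant.

A long segment of this motion can be joined to inertial motion along the same line by fixed transitions at its two ends. This changes $\chi$ and $\int\sqrt I\,d\tau$ by bounded amounts. Hence the constant in (4.9) is optimal also among histories with $\beta(\tau_1)=\beta(\tau_2)=0$.

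For $N=0,1,2$ the least mean power is $\frac23$, $\frac{12}{25}$ and $\frac{20}{49}$ of $q^2a^2$. For $N=1$ it is reached at $\mathbf p_*=7q\,\mathbf a/(10a^2)$, $\mathbf m_*=0$. Thus, under the hypothesis of (4.10), the four dipole polarizations of [4] together can remove 28% of the mean Larmor power of an element, and no more.

These bounds concern single elements, and the fields of different elements can interfere. Suppose, however, that the elements are placed independently on the flow lines, as a Poisson process of proper density $n_0$. By Campbell's theorem [21], the mean square of the total far field is the square of its mean plus the mean sum of the individual squares. Such a medium emits the coherent radiation given by (3.1) and, in addition, the power $n_0I$ per unit proper volume. The bounds apply to this incoherent part. No bound on the coherent part is claimed.

## 5. Conclusion

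The equations of a medium with toroid polarization have been extended from dipoles in uniform motion to moments of any finite order in arbitrary motion. The field separates into a propagating potential and a toroid potential confined to the matter. An accelerated element fails to radiate exactly when it carries the toroid potential alone. Every element obeys the optimal bounds (4.3) and (4.9). In particular, internal structure of rank $N$ can suppress the mean radiation of a uniformly accelerated charge only by a factor of order $\ln N$.
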